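# Kurtosis profile and large deviations of the velocity in harmonic chains driven by boundary resetting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stationary state of a chain of $N$ harmonic oscillators attached to two walls that diffuse and reset. Simulations by Sarkar and Roy indicated that the bulk velocities become Gaussian for large $N$, with a kurtosis of order $N^{-1}$. We prove both statements and obtain the limiting kurtosis profile explicitly. We then determine the velocity tail, to leading exponential order, on every scale. At finite $N$ each oscillator has an exponential tail, whose rate is given exactly by the maximum of a response function. In the bulk of a long chain the Gaussian law holds up to a critical velocity of order $N^{1/3}$, where a second-order transition to an exponential law takes place. The critical velocity is fixed by the maximum of the Airy function.

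## 1. Introduction

An extended system placed between two reservoirs settles into a nonequilibrium steady state (NESS), and few such states are known beyond their low-order correlations. The harmonic chain with Langevin baths, solved by Rieder, Lebowitz and Lieb [1], is an exception because its NESS is Gaussian at every size. Its many extensions are reviewed in [2].

Gaussianity is generally lost when the reservoirs are themselves out of equilibrium. For chains driven by active forces or active media, currents and two-point functions have been computed [3–6]. With non-Gaussian driving, the velocity distributions have been examined mainly by simulation [4, 6].

Stochastic resetting [7, 8] provides a simple non-Gaussian reservoir. Sarkar and Roy [9] attached a harmonic chain to two resetting walls and calculated its temperature, current and velocity correlations. They observed numerically that the bulk kurtosis decays as $N^{-1}$ and that the boundary velocities have exponential tails. Their bulk current distribution rests on the assumption of a Gaussian thermodynamic limit. We know of no later derivation of these properties.

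In this paper we prove the Gaussian limit, compute the amplitude of the $N^{-1}$ law, and find the tails. The bulk tail undergoes a transition that the kurtosis does not predict. A fourth cumulant of order $N^{-1}$ suggests Gaussian behaviour up to velocities of order $N^{1/2}$, but this behaviour ends at order $N^{1/3}$.

Several of our ingredients have precedents. Guéneau, Majumdar and Schehr [10] treated one trapped particle driven by resetting noise by decomposing its history at the resetting times. Smith and Majumdar [11] showed that one long interval without resets can produce a condensation transition in time-integrated observables. Dispersion is known to drive infinite harmonic crystals to Gaussian states [12], and dispersive bounds exist for the damped half-line [13]. A finite chain needs estimates that are uniform in its size and in the number of reflections, and we derive these here.

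The model and the results are presented in Sec. 2. Sec. 3 treats the Gaussian limit and the kurtosis, Sec. 4 treats the tails, and Sec. 5 concludes. The estimates on the response function and the four-point cumulant of a wall are derived in the appendices.

## 2. Model and Results

We use the model of [9], with zero bath temperatures as there, in units where the masses and spring constants equal one. For $N\ge2$ the displacements obey

$$\ddot x_l=x_{l-1}-2x_l+x_{l+1}-\gamma(\delta_{l1}+\delta_{lN})\dot x_l,\qquad x_0=X_1(t),\quad x_{N+1}=X_N(t). \tag{1}$$

The walls $X_1$ and $X_N$ are independent stationary Brownian motions with diffusion constant $D$, reset to the origin at Poisson rates $r_1$ and $r_N$. The parameters $\gamma,D,r_1,r_N$ are positive and fixed.

Put $L=N+1$. Let $H_l(t)$ be the displacement of oscillator $l$ after a unit impulse is given to oscillator 1 at time zero, with the chain initially at rest and the walls held fixed. Set $H_l=0$ for $t<0$, and write $h_l=\dot H_l$ and $M_l=\max_t|H_l(t)|$. An undamped mode would vanish at site 1 and hence everywhere, so $H_l$ and $h_l$ decay exponentially at fixed $N$. The stationary velocity is therefore

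$$v_l=\int_0^\infty ds\,\big[h_l(s)X_1(-s)+h_{L-l}(s)X_N(-s)\big]. \tag{2}$$

The *bulk limit* means $N\to\infty$ with $l/L\to\xi\in(0,1)$. Constants $c,C$ may depend on $\xi$ and on the parameters, but not on $N$. We write $\kappa_l=\langle v_l^4\rangle/\langle v_l^2\rangle^2-3$ for the kurtosis, and

$$\hat T=\sum_{i=1,N}\frac{D}{\gamma r_i\sqrt{r_i^2+4}}$$

for the bulk temperature found in [9]. Our results are the following.

- **Theorem 1 (Gaussian limit and kurtosis profile).** In the bulk limit $\langle v_l^2\rangle\to\hat T$ and
$$N\kappa_l\to\frac{K_{r_1}(\xi)+K_{r_N}(1-\xi)}{\hat T^2}, \tag{3}$$
where $K_r$ is the finite, strictly positive function given in Eq. (14). Moreover, let $Y$ be a fixed linear combination of finitely many velocities $v_j(t)$ and extensions $x_{j-1}(t)-x_j(t)$, taken at bulk sites and fixed times. Then
$$0\le\langle e^{iY}\rangle-e^{-\langle Y^2\rangle/2}\le C/N. \tag{4}$$

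- **Theorem 2 (tails of a finite chain).** For every $N\geq 2$ and every site $l$,
$$\lim_{a\to\infty}\frac{-\ln P(v_l>a)}{a}=\Lambda_l\equiv\min\left\{\frac{\sqrt{r_1/D}}{M_l},\ \frac{\sqrt{r_N/D}}{M_{L-l}}\right\}. \tag{5}$$

- **Theorem 3 (large deviations in the bulk).** In the bulk limit,
$$\frac{\Lambda_l}{N^{1/3}}\to\frac{\min\{\sqrt{r_1}\,\xi^{1/3},\ \sqrt{r_N}\,(1-\xi)^{1/3}\}}{2\sqrt D\,\mathrm{Ai}_{\max}},\qquad \mathrm{Ai}_{\max}=\max_{\mathbb R}|\mathrm{Ai}|=0.5356\ldots \tag{6}$$
For any sequence $a=a_N\to\infty$, we have $-\ln P(v_l>a)=(1+o(1))\Psi(a)$, where
$$\Psi(a)=\begin{cases}a^2/(2\hat T), & a\le\hat T\Lambda_l,\\ \Lambda_la-\hat T\Lambda_l^2/2, & a\ge\hat T\Lambda_l.\end{cases} \tag{7}$$

The law of $v_l$ is symmetric, so the same statements hold for the negative tail.

## 3. Velocity distribution and kurtosis profile

### 3.1. Distribution of velocity

Consider one wall, with rate $r$ and response function $H$, and let $h=\dot H$. In the backward time $s$ of Eq. (2), its resets form a Poisson process $s_1<s_2<\cdots$. Put $s_0=0$. For $s_j<s<s_{j+1}$ we have $X(-s)=\sqrt{2D}\int_s^{s_{j+1}}db(u)$, where $b$ is a standard Brownian motion independent of the resets. Exchanging the integrations gives

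$$\int_0^\infty h(s)X(-s)\,ds=\sqrt{2D}\sum_{j\ge0}\int_{s_j}^{s_{j+1}}[H(u)-H(s_j)]\,db(u).$$

Given the resets, this is a centred Gaussian variable of variance $2DW$, where

$$W=\sum_{j\ge0}w(s_j,s_{j+1}),\qquad w(s,t)=\int_s^t[H(u)-H(s)]^2du. \tag{8}$$

Adding the two walls, we obtain

$$v_l\overset{d}{=}\sqrt V\,Z,\qquad V=2D(W_1+W_N),\qquad \langle v_l^4\rangle_c=3\,\mathrm{Var}\,V, \tag{9}$$

with $Z$ a standard normal variable independent of $V$. In the same way, every linear functional of the walls is a Gaussian scale mixture and has a nonnegative fourth cumulant.

### 3.2. Response of a long chain

A wave of wave number $2\theta$, with $0<\theta<\pi/2$, has frequency $2\sin\theta$ and group velocity $\cos\theta$. The fraction of its energy reflected at a damped end is

$$R(\theta)=\frac{1+4\gamma\sin^2\theta\,(\gamma-2\cos\theta)}{1+4\gamma\sin^2\theta\,(\gamma+2\cos\theta)}.$$

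A ray leaving the left end reaches the point $\xi$ after $n$ reflections by travelling the scaled distance $\xi_n$. Here $\xi_n=n+\xi$ for even $n$, and $\xi_n=n+1-\xi$ for odd $n$. For a scaled time $\tau>\xi_n$, define the frequency and intensity of this ray by

$$\cos\theta_n=\frac{\xi_n}{\tau},\qquad \omega_n=2\sin\theta_n,\qquad I_n=\frac{\cot\theta_n}{4\pi\gamma\tau}\,[1-R(\theta_n)]\,R(\theta_n)^n. \tag{10}$$

Sums over rays run over the finitely many $n$ with $\xi_n<\tau$. Since $d\tau/\tau=\tan\theta_n\,d\theta_n$, every bounded $f$ satisfies

$$\int_0^\infty d\tau\sum_n2I_nf(\omega_n)=\frac1{2\pi\gamma}\int_0^{\pi/2}f(2\sin\theta)\,d\theta. \tag{11}$$

Let $g_\tau(u)=2\sum_n\sqrt{I_n}\cos(\omega_nu+\psi_n)$. An overbar will denote the average over independent uniform phases $\psi_n$.

**Lemma 1.** *In the bulk limit the following hold.*

(a) *We have $\sup_t|h_l|\le CL^{-1/2}$ and $\int h_l^2\,dt\le1/(2\gamma)$. The same bounds hold for $H_{l-1}-H_l$.*

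(b) *For $k=2,4$ and fixed $u_1,\dots,u_k$,*
$$L^{k/2-1}\int_0^\infty dt\prod_{j=1}^kh_l(t-u_j)\to\int_0^\infty d\tau\,\overline{\prod_{j=1}^kg_\tau(-u_j)},$$
*and $\int_0^\infty\overline{g_\tau(0)^k}\,d\tau<\infty$.*

(c) *We have $M_l=(2\,\mathrm{Ai}_{\max}+o(1))\,l^{-1/3}$. For each $\eta>0$, the set $\{t:|H_l(t)|>\eta M_l\}$ has measure $O(L^{1/3})$.*

The proof is in Appendix A. The two different exponents in (a) and (c) are the origin of our two scales: the $N^{-1}$ kurtosis and the $N^{1/3}$ transition.

### 3.3. Kurtosis profile of velocity

Let $C_4$ be the four-point cumulant of a wall of rate $r$. For ordered times with consecutive gaps $y_1,y_2,y_3$, Appendix B gives

$$C_4=\frac{4D^2}{r^2}\,e^{-r(y_1+y_2+y_3)}\big(5+3ry_1-2e^{-ry_2}\big). \tag{12}$$

This function is positive, and integrable over the three time differences. Define

$$S_r(\omega,\omega')=\int du_2\,du_3\,du_4\;C_4(0,u_2,u_3,u_4)\,e^{-i\omega u_2+i\omega'(u_3-u_4)}. \tag{13}$$

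It is evaluated as a rational function in Eq. (B2). The profile in Theorem 1 is

$$K_r(\xi)=\int_\xi^\infty Q(\tau)\,d\tau,\qquad Q(\tau)=6\sum_{n,n'}(2-\delta_{nn'})\,I_nI_{n'}\,S_r(\omega_n,\omega_{n'}). \tag{14}$$

*Proof of Theorem 1.* The two walls contribute additively to each cumulant. With $u_1=0$ and $r=r_1$, the left wall contributes

$$\int du_2\,du_3\,du_4\;C_4(0,u_2,u_3,u_4)\int_0^\infty dt\prod_{j=1}^4h_l(t-u_j) \tag{15}$$

to $\langle v_l^4\rangle_c$. By Hölder's inequality and Lemma 1(a), the inner integral is at most $\int h_l^4\le C/L$ in modulus. Lemma 1(b) and dominated convergence then show that $L$ times (15) tends to

$$\int_0^\infty d\tau\int du_2\,du_3\,du_4\;C_4\;\overline{\prod_jg_\tau(-u_j)},$$

and this integral converges absolutely.

The phase average keeps only the terms in which each factor $e^{i\psi_n}$ is paired with $e^{-i\psi_n}$. There are 24 such terms for each unordered pair $n\ne n'$, and 6 for each single $n$. Since $C_4$ is symmetric, the $\tau$-integrand equals $Q(\tau)$. The right wall is treated in the same way, with $r_N$ and $1-\xi$.

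Next we check positivity. Integrability of $C_4$ gives

$$Q(\tau)=\lim_{t\to\infty}\frac1t\,\overline{\Big\langle\Big(\int_0^tg_\tau(-u)X(u)\,du\Big)^4\Big\rangle_c},$$

which is nonnegative by Sec. 3.1. For $\tau$ slightly above $\xi$ only the ray $n=0$ is present, and $\omega_0$ is small. There $Q>0$, because $S_r(0,0)>0$. Hence $K_r(\xi)>0$.

The same argument with $k=2$ uses the wall covariance $(2D/r)e^{-r|u|}$, whose spectrum is $4D/(r^2+\omega^2)$. By Eq. (11), each wall contributes to $\langle v_l^2\rangle$ the limit

$$\frac1{2\pi\gamma}\int_0^{\pi/2}\frac{4D\,d\theta}{r^2+4\sin^2\theta}=\frac{D}{\gamma r\sqrt{r^2+4}}.$$

This recovers $\hat T$ and proves Eq. (3).

Finally, the two kernels that express $Y$ in terms of the walls obey the bounds of Lemma 1(a), up to constants. As in Eq. (15), it follows that $\langle Y^4\rangle_c\le C/N$. Let $V_Y$ be the variance of $Y$ given the resets, so that $\langle e^{iY}\rangle=\langle e^{-V_Y/2}\rangle$. The second derivative of $e^{-V/2}$ lies in $[0,1/4]$ for $V\ge0$. Taylor's theorem about $\langle V_Y\rangle$ gives

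$$0\le\langle e^{iY}\rangle-e^{-\langle Y^2\rangle/2}\le\tfrac18\mathrm{Var}\,V_Y=\tfrac1{24}\langle Y^4\rangle_c.\qquad\square$$

The bulk current $\frac12(v_{l-1}+v_l)(x_{l-1}-x_l)$ is a product of two variables of the type $Y$. Equation (4) thus supplies the joint Gaussianity on which its distribution in [9] rests.

Apart from the sign of $K_r$, the derivation of Eq. (14) used only that the driving is centred and stationary with integrable cumulants. The formula therefore also gives the limiting fourth cumulant for other drivings of this kind, once $S_r$ is replaced by the corresponding spectrum.

## 4. Tails of the velocity distribution

By Eq. (9),

$$\langle e^{\lambda v_l}\rangle=\langle e^{\beta W_1}\rangle\langle e^{\beta W_N}\rangle,\qquad \beta=D\lambda^2.$$

We bound these exponential moments from above, and then construct an event that matches the bound. We treat one wall at a time and write $M=\max|H|$. The Cauchy–Schwarz inequality gives

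$$w(s,s+y)\le\frac{y^3}3\sup_{[s,s+y]}h^2,\qquad \int_0^\infty w(s,s+y)\,ds\le\frac{y^3}3\int h^2. \tag{16}$$

Averaging Eq. (8) over the Poisson points gives

$$\langle W\rangle=\int_0^\infty dy\,re^{-ry}\Big[w(0,y)+r\int_0^\infty w(s,s+y)\,ds\Big]. \tag{17}$$

### 4.1. Exponential moments

Let $B$ be a set of finite measure $|B|$, outside which $|H|\le\eta M$. Let $\tilde w(s,t)$ be the integral in Eq. (8) restricted to $u\notin B$. Define

$$G(s)=\int_0^\infty re^{-ry}\big(e^{\beta\tilde w(s,s+y)}-1\big)dy,\qquad G_*=\sup_sG(s).$$

**Lemma 2.** *If $G_*<1$, then*

$$\ln\langle e^{\beta W}\rangle\le4\beta M^2|B|+\frac{G_*+r\int_0^\infty G(s)\,ds}{1-G_*}. \tag{18}$$

*Proof.* The times $u\in B$ contribute at most $4M^2|B|$ to $W$. In the remainder, restrict the integration to $u\le t_0$. This cutoff can only decrease $G$, and is removed at the end by monotone convergence.

Let $F(s)$ be the mean of $\exp[\beta\sum_j\tilde w(s_j,s_{j+1})]$ for a sequence of resets started at $s_0=s$. It is bounded, equals 1 for $s\ge t_0$, and satisfies

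$$F(s)=\int_s^\infty re^{-r(t-s)}e^{\beta\tilde w(s,t)}F(t)\,dt.$$

Put $F_0(s)=\int_s^\infty re^{-r(t-s)}F(t)\,dt$ and $F_*(s)=\sup_{t\ge s}F(t)$. Then

$$0\le F-F_0\le GF_*,\qquad F_0'=-r(F-F_0)\le0.$$

Since $F_0$ is nonincreasing, $F_*\le F_0+G_*F_*$, that is, $F_*\le F_0/(1-G_*)$. Consequently $-F_0'\le rGF_0/(1-G_*)$. Integrate this from $0$ to $t_0$, where $F_0=1$. Equation (18) then follows from $F(0)\le F_0(0)/(1-G_*)$ and $-\ln(1-G_*)\le G_*/(1-G_*)$. $\square$

Suppose that $\beta(1+\eta)^2M^2\le(1-\epsilon)r$ for some $\epsilon>0$. Then $\beta\tilde w(s,s+y)\le(1-\epsilon)ry$. Using $e^x-1\le xe^x$, we get

$$G(s)\le\beta r\int_0^\infty e^{-ry+\beta\tilde w(s,s+y)}\,\tilde w(s,s+y)\,dy\le\beta r\int_0^\infty e^{-\epsilon ry}\,\tilde w(s,s+y)\,dy. \tag{19}$$

If $\lambda$ is at most a fixed fraction of $\Lambda_l$, smaller than one, this condition holds for both walls with small fixed $\eta$ and $\epsilon$.

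### 4.2. A long interval without resets

Take the wall that attains the minimum in Eq. (5), so that $\Lambda^2\equiv\Lambda_l^2=r/(DM^2)$. Fix $0<\eta<1/2$. Choose a window $[s_*,s_*+y_0]$ on which $|H|\ge(1-\eta)M$. In the bulk limit we may take $y_0=1$, because $\sup|h|=o(M)$ by Lemma 1.

Let $E$ be the event that the window contains a reset and the following interval of length $y$ contains none. On $E$, the gap that begins at the last reset in the window contributes at least $2D(1-2\eta)^2M^2(y-|B|)$ to $V$. Given $U>0$, choose

$$y=|B|+\frac{U}{2D(1-2\eta)^2M^2}.$$

This gap then contributes at least $U$ to $V$. Since $P(E)=(1-e^{-ry_0})e^{-ry}$,

$$-\ln P(E)=\frac{\Lambda^2U}{2(1-2\eta)^2}+r|B|+O(1). \tag{20}$$

We combine this with the bound

$$P(v_l>a)\ge P(V\ge V_0)\,P(Z>a/\sqrt{V_0}),\qquad V_0>0, \tag{21}$$

and with $-\ln P(Z>x)=x^2/2+O(\ln x)$ for large $x$.

### 4.3. Finite chains

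*Proof of Theorem 2.* Fix $0<\lambda<\Lambda_l$, and take $B=[0,t_1]$ with $t_1$ large. The quantity $\tilde w(s,s+y)$ vanishes unless $s>t_1-y$. By Eq. (16) it is therefore at most $\frac13y^3\sup_{u\ge t_1-y}h(u)^2$.

Equation (19) and dominated convergence now give $G_*\to0$ as $t_1\to\infty$. Equations (16) and (19) also give $\int G<\infty$. Lemma 2 shows that $\langle e^{\lambda v_l}\rangle<\infty$. By Markov's inequality, the lower limit in Eq. (5) is at least $\Lambda_l$.

Conversely, take $U=V_0=a/\Lambda$ in Eqs. (20) and (21). This gives

$$-\ln P(v_l>a)\le\frac{\Lambda a}{2(1-2\eta)^2}+\frac{\Lambda a}2+r|B|+O(\ln(\Lambda a)). \tag{22}$$

Divide by $a$, let $a\to\infty$, and then let $\eta\to0$. $\square$

The cases $l=1$ and $l=N$ establish the exponential tails seen numerically in [9], and identify their rates.

### 4.4. Thermodynamic limit

*Proof of Theorem 3.* Equation (6) follows from Eq. (5) and Lemma 1(c). Throughout we take $B=\{|H|>\eta M\}$, so that $|B|=O(L^{1/3})$.

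*Upper bound on the probability.* Fix $\epsilon'>0$ and let $0\le\lambda\le(1-\epsilon')\Lambda$. Then $\beta=O(L^{2/3})$. Lemma 1(a) and Eq. (16) give $\tilde w(s,s+y)\le Cy^3/L$, so Eq. (19) gives $G_*\le C\beta/L\to0$.

Integrate the first inequality of Eq. (19) over $s$, and compare with Eq. (17) using Eq. (16). The result is

$$r\int_0^\infty G\,ds\le\beta\langle W\rangle+C\beta\int_0^\infty y^3e^{-ry}\Big(e^{\min\{(1-\epsilon)ry,\;CL^{-1/3}y^3\}}-1\Big)dy.$$

The last integral tends to zero by dominated convergence. Also $M^2|B|=O(L^{-1/3})$. Lemma 2 therefore yields $\ln\langle e^{\beta W}\rangle\le\beta(\langle W\rangle+o(1))$ for each wall. Hence

$$\ln\langle e^{\lambda v_l}\rangle\le\tfrac12\lambda^2\,(\hat T+o(1)),\qquad\text{uniformly for }0\le\lambda\le(1-\epsilon')\Lambda. \tag{23}$$

Let $\lambda_*=\min\{a/\hat T,\Lambda\}$. Then $\Psi(a)=\lambda_*a-\hat T\lambda_*^2/2\ge\hat T\lambda_*^2/2$. Markov's inequality with $\lambda=(1-\epsilon')\lambda_*$ gives

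$$-\ln P(v_l>a)\ge(1-\epsilon'-o(1))\Psi(a).$$

*Lower bound on the probability.* By passing to subsequences, we may assume that $a/\Lambda\to V_*\in[0,\infty]$ and that the same wall attains the minimum in Eq. (5). Theorem 1 and Eq. (9) show that $V\to\hat T$ in probability. There are three cases.

(i) Suppose $V_*\le\hat T$. Use Eq. (21) with $V_0=\hat T-\eta$, and let $\eta\to0$. This gives $-\ln P\le(1+o(1))a^2/(2\hat T)$, and $a^2/(2\hat T)\sim\Psi(a)$.

(ii) Suppose $V_*=\infty$. Then $\Psi(a)\sim\Lambda a$ and $|B|=o(\Lambda a)$, so Eq. (22) gives the claim.

(iii) Suppose $\hat T<V_*<\infty$. Take $U=V_*-\hat T$ in Sec. 4.2, so that $y=O(L^{2/3})$. Let $V'$ be what remains of $V$ after deleting the gaps of the selected wall that meet $[s_*,s_*+1+y]$. It is determined by the other wall and by the resets outside this interval, so it is independent of $E$.

A gap of length $y'$ contributes at most $Cy'^3/L$ to $V$. The expected sum of the cubed lengths of the deleted gaps is $O(1+y)$. Thus $\langle V-V'\rangle\le C(1+y)/L\to0$, and $V'\to\hat T$ in probability.

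On $E$ we have $V\ge V'+U$. For large $N$ it follows that $P(V\ge V_*-\eta)\ge P(E)/2$. Equations (20) and (21) give

$$-\ln P(v_l>a)\le\Lambda^2\left[\frac{V_*-\hat T}{2(1-2\eta)^2}+\frac{V_*^2}{2(V_*-\eta)}+o(1)\right].$$

As $\eta\to0$ the bracket tends to $V_*-\hat T/2$, which is the limit of $\Psi(a)/\Lambda^2$. $\square$

In particular, $v_l/N^{1/3}$ obeys a large deviation principle with speed $N^{2/3}$. The second derivative of its rate function jumps at the critical point.

The event that attains the bound above the transition has a simple meaning. One wall diffuses without resetting for a time of order $N^{2/3}$ and then jumps back to the origin. The jump launches a front, whose Airy peak reaches site $l$ at the moment of observation.

Two further consequences follow from Eq. (6). The tail rate is asymptotically independent of $\gamma$. The wall that controls it changes at the point where $\xi/(1-\xi)=(r_N/r_1)^{3/2}$.

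## 5. Conclusion

The resetting-driven chain approaches its Gaussian bulk state in two different ways. The kurtosis is built from all the reflected rays and equals $N^{-1}$ times an explicit positive profile, to leading order. The far tail is set by the direct wave front from one wall, and becomes exponential at a velocity of order $N^{1/3}$.

Our tail results are logarithmic asymptotics. The prefactors and the width of the crossover remain open, as does the corresponding transition for the current. It would also be interesting to treat power-law resetting times, for which the cumulants of the wall need not be integrable.

## Appendix A. Estimates on the response function

We use van der Corput's lemma [14, Ch. VIII, §1.2]. For a function on an interval, write $\|f\|=\sup|f|+\int|f'|$. If $|\phi''|\ge\mu$ on the interval, then $|\int fe^{i\phi}|\le C\mu^{-1/2}\|f\|$. If $\phi'$ is monotone and $|\phi'|\ge\mu$, then $|\int fe^{i\phi}|\le C\mu^{-1}\|f\|$. The constant is absolute.

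### A.1. Reflection series

Let $\hat H_l(p)$ be the Laplace transform of $H_l$. Let $z$ be the root of $z+z^{-1}=p^2+2$ with $|z|<1$ for $\mathrm{Re}\,p>0$. The bulk recursion is solved by $z^{\pm l}$. Continuing it to the sites $0$ and $L$, the boundary equations become $\hat H_0+\gamma p\hat H_1=1$ and $\hat H_L+\gamma p\hat H_N=0$. Hence

$$\hat H_l=\frac{z^l-\rho z^{2L-l}}{\Delta\,(1-\rho^2z^{2L})},\qquad \Delta=1+\gamma pz,\qquad \rho=\frac{1+\gamma p/z}{\Delta}. \tag{A1}$$

We invert the transform on the imaginary axis.

Outside the phonon band, $p=2i\cosh\chi$ and $z=-e^{-2\chi}$ with $\chi>0$. Here $|\Delta|\ge1$ and $|\rho z^2|\le1$, so

$$|\hat H_l|\le\frac{2e^{-2l\chi}}{1-e^{-4(L-2)\chi}}.$$

Since $|dp|=2\sinh\chi\,d\chi$, this region contributes $O(L^{-2})$ to both $H_l$ and $h_l$, uniformly in $t$.

Inside the band, $p=2i\sin\theta$ and $z=e^{-2i\theta}$. Direct calculation gives $|\Delta|\ge1$, $|\rho|^2=R(\theta)$, and

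$$\rho=1-\frac{8\gamma\sin^2\theta\cos\theta}{\Delta},\qquad 1-|\rho|^2=\frac{16\gamma\sin^2\theta\cos\theta}{|\Delta|^2}. \tag{A2}$$

Expanding Eq. (A1) in a geometric series, we find

$$H_l(t)=\frac2\pi\,\mathrm{Re}\int_0^{\pi/2}d\theta\,\frac{\cos\theta}{\Delta}\sum_{n\ge0}(-\rho)^ne^{i\phi_n}+O(L^{-2}),\qquad \phi_n=2t\sin\theta-2d_n\theta. \tag{A3}$$

Here $d_n=nL+l$ for even $n$, and $d_n=(n+1)L-l$ for odd $n$. For $h_l$ the integrand has the extra factor $2i\sin\theta$. For $H_{l-1}-H_l$ the $n$-th term has the extra factor $e^{\pm2i\theta}-1$, with the sign set by the parity of $n$.

### A.2. Bounds uniform in the number of reflections

For $\delta=2^{-j}\pi/4$, $j\ge0$, introduce the blocks

$$J_\delta^-=[\delta/2,\delta],\qquad J_\delta^+=[\pi/2-\delta,\ \pi/2-\delta/2].$$

Put $\varepsilon=\delta^2$ on $J_\delta^-$ and $\varepsilon=\delta$ on $J_\delta^+$. By Eq. (A2), each block has $|\rho|\le e^{-c\varepsilon}$ and $\int|\rho'|\le C\varepsilon$. After decreasing $c$, this gives $\|\rho^n\|\le Ce^{-cn\varepsilon}$. The factor $\cos\theta/\Delta$ has norm $O(1)$ on $J_\delta^-$ and $O(\delta)$ on $J_\delta^+$.

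Fix $\nu>0$ such that, for large $L$, $d_0\ge4\nu L$ and consecutive $d_n$ differ by at least $4\nu L$. Write $\tau=t/L$. Call $n$ *resonant* for a block if $|t\cos\theta-d_n|\le\nu L$ somewhere on it. No index is resonant when $t\le l/2$.

For nonresonant indices we use the monotone derivative $\phi_n'=2(t\cos\theta-d_n)$. On either side of the resonant range, the $j$-th such index has $|\phi_n'|\ge j\nu L$. The terms $e^{-cn\varepsilon}/(j\nu L)$ sum to at most $CL^{-1}\ln(2/\varepsilon)$, as one sees by separating $j\le1/\varepsilon$ from $j>1/\varepsilon$.

There are at most $C(1+\tau\varepsilon)$ resonant indices, because $t\cos\theta$ varies by $O(t\varepsilon)$ over the block. Each of them satisfies $n\ge\tau\min\cos\theta-2$, with the minimum taken over the block. For both types of block this gives $e^{-cn\varepsilon}\le Ce^{-c'\tau\delta^2}$. For these indices we use $|\phi_n''|=2t\sin\theta$, or simply the length of the block.

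The contributions of the blocks to $H_l(t)$ are therefore bounded by

$$J_\delta^-:\quad C\min\{\delta,(t\delta)^{-1/2}\}+CL^{-1}\ln(2/\delta), \tag{A4}$$

$$J_\delta^+:\quad Ct^{-1/2}(\delta+\tau\delta^2)e^{-c\tau\delta^2}+CL^{-1}\delta\ln(2/\delta). \tag{A5}$$

The first terms are absent for $t\le l/2$. For $h_l$ and for $H_{l-1}-H_l$, the bound (A4) gains a factor $\delta$.

### A.3. Proof of Lemma 1(a)

Sum the block bounds for $h_l$ over all $\delta$. The dyadic sum of $\tau\delta^2e^{-c\tau\delta^2}$ is bounded uniformly in $\tau$. We obtain $|h_l|\le C(t^{-1/2}+L^{-1})$ for $t>l/2$, and $|h_l|\le C/L$ otherwise. The same holds for $H_{l-1}-H_l$.

The Green function of the chain is symmetric. Thus $h_l$ and $h_{L-l}$ are also the velocities of the two end oscillators after a unit impulse at site $l$. The initial energy $1/2$ is entirely dissipated at the ends, so

$$\gamma\int_0^\infty(h_l^2+h_{L-l}^2)\,dt=\tfrac12. \tag{A6}$$

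Similarly, let $\Phi$ be the stiffness matrix, and let $\mathbf e$ be the vector with $\mathbf e^Tx=x_{l-1}-x_l$. Then $H_{l-1}-H_l$ is the velocity of oscillator 1 when the chain is released from rest at $x=-\Phi^{-1}\mathbf e$. The initial energy is $\frac12\mathbf e^T\Phi^{-1}\mathbf e$. It is at most $\frac12$, because $(\mathbf e^Tx)^2\le x^T\Phi x$ for all $x$. This gives the remaining integral bound.

### A.4. Proof of Lemma 1(b)

Fix $u$ and $\tau\notin\{\xi_n\}$, and let $t=\tau L+u$. By Eqs. (A4) and (A5), the blocks with $\delta\le\delta_1$ contribute at most $C(\delta_1^{1/2}+\tau\delta_1^2)+o(1)$ to $\sqrt L\,h_l(t)$.

On the remaining compact interval the norms $\|\rho^n\|$ are summable. The terms with $\xi_n>\tau$ have no stationary point and contribute $O(1/L)$ to $h_l$ in total. For small $\delta_1$, each of the other terms has one nondegenerate interior stationary point, at $\cos\theta=d_n/t$.

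Let $\Theta_n(t)$ be the value of $\phi_n$ at that point, so that $\Theta_n'(t)=2\sqrt{1-d_n^2/t^2}$. The stationary phase formula, followed by $\delta_1\to0$, gives

$$\sqrt L\,h_l(\tau L+u)=\sum_{\xi_n<\tau}\Big[b_n(\tau)\,e^{i\Theta_n(\tau L)+i\omega_nu}+\text{c.c.}\Big]+o(1). \tag{A7}$$

The amplitudes $b_n$ are smooth and independent of $L$. By Eq. (A2),

$$|b_n|^2=\frac{4\sin\theta_n\cos^2\theta_n\,R(\theta_n)^n}{\pi\tau|\Delta(\theta_n)|^2}=I_n.$$

We now show that the phases decouple. On an interval $(\xi_j,\xi_{j+1})$, consider $\sum_{n\le j}m_n\omega_n(\tau)$ with integers $m_n$ that are not all zero. Let $n_1$ be the largest index with $m_{n_1}\ne0$. The sum is analytic for $\tau>\xi_{n_1}$, and its derivative diverges as $\tau\downarrow\xi_{n_1}$. It is therefore not identically zero, and its zeros are isolated.

The functions $L^{-1}\Theta_n(\tau L)$ converge locally in $C^2$ to primitives of $\omega_n$. Integration by parts away from the zeros shows that $\exp[i\sum m_n\Theta_n(\tau L)]$, integrated in $\tau$ against a bounded smooth function, tends to zero.

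Insert Eq. (A7) into the product in Lemma 1(b), and use part (a) for bounded convergence. Only the terms retained by the uniform phase average survive. This proves the limit with the integrals restricted to $t\le TL$ and $\tau\le T$, for every finite $T$. Taking all $u_j=0$ also bounds $\int_0^T\overline{g_\tau(0)^k}\,d\tau$ uniformly in $T$.

It remains to control late times. By Eq. (11), the limit of $\int_0^{TL}h_l^2\,dt$ increases to $1/(4\gamma)$ as $T\to\infty$. The same is true for $h_{L-l}$. Together they exhaust the total in Eq. (A6), so

$$\lim_{T\to\infty}\limsup_{N\to\infty}\int_{TL}^\infty h_l^2\,dt=0.$$

The Cauchy–Schwarz inequality and the bound $L\sup h_l^2\le C$ now remove the cutoff for $k=2$ and $k=4$.

### A.5. Proof of Lemma 1(c)

For $\theta\le\pi/(4L)$, Eq. (A2) gives $\rho=1+O(\theta^2)$. The numerator of Eq. (A1) is then $O(L\theta)$, and the denominator has modulus at least $cL\theta$. This range contributes $O(1/L)$ to $H_l$.

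Only $O(\ln L)$ blocks $J_\delta^-$ remain. Summing Eqs. (A4) and (A5), we obtain

$$|H_l(t)|\le Ct^{-1/3}\,\mathbf 1_{t>l/2}+CL^{-1}\ln^2L. \tag{A8}$$

Now fix $T$ and a large $A$, and let $l/2\le t\le TL$. Let $\delta_A$ be the block endpoint in $[AL^{-1/3},2AL^{-1/3})$. The blocks above $\delta_A$ contribute $O(A^{-1/2}L^{-1/3})+O(L^{-1/2})$.

Below $\delta_A$ we have $t\cos\theta=t+O(L^{1/3})$. Only the index $n$ whose $d_n$ is nearest to $t$ can be resonant there, and the other indices contribute $O(L^{-1}\ln^2L)$. For this $n$, which is at most $T+1$,

$$\frac{\rho^n\cos\theta}{\Delta}=1+O(L^{-1/3}),\qquad \phi_n=2(t-d_n)\theta-\frac{t\theta^3}3+O(L^{-2/3}).$$

Extending the integral with this cubic phase from $\delta_A$ to infinity costs $O(A^{-1/2}L^{-1/3})$, by van der Corput's lemma. We use $\mathrm{Ai}(x)=\pi^{-1}\int_0^\infty\cos(xu+u^3/3)\,du$ and let $A\to\infty$ after $L\to\infty$. Uniformly on $[l/2,TL]$,

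$$H_l(t)=2(-1)^n\,t^{-1/3}\,\mathrm{Ai}\big(2(d_n-t)\,t^{-1/3}\big)+o(L^{-1/3}). \tag{A9}$$

The Airy function tends to zero at both infinities. Take $T$ large in Eq. (A8). Then $|H_l|$ can exceed a fixed positive multiple of $L^{-1/3}$ only in finitely many windows $|t-d_n|=O(L^{1/3})$. Since $d_n\ge d_0=l$, the highest peak is the first, and its height is $(2\,\mathrm{Ai}_{\max}+o(1))\,l^{-1/3}$. $\square$

## Appendix B. Four-point cumulant of a resetting wall

The stationary wall position has a Laplace distribution [7], with $\langle X^2\rangle=m_2=2D/r$ and $\langle X^4\rangle=6m_2^2$. Given $X(0)=X$, the first three moments at time $y$ are

$$e^{-ry}X,\qquad m_2+e^{-ry}(X^2-m_2),\qquad e^{-ry}(X^3+6DyX).$$

Apply these in turn across the gaps $y_3$, $y_2$ and $y_1$. The four-point moment is

$$m_2^2\,e^{-r(y_1+y_3)}\big[1+e^{-ry_2}(5+3ry_1)\big].$$

The three pairings sum to $m_2^2e^{-r(y_1+y_3)}(1+2e^{-2ry_2})$. Subtracting them gives Eq. (12).

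To evaluate Eq. (13), put $\alpha=\omega/r$, $\alpha'=\omega'/r$ and $f(x)=1/(1+ix)$. Suppose the scaled frequencies, in increasing time order, are $(\nu_1,\nu_2,\nu_3,\nu_4)$. This ordering contributes $4D^2/r^5$ times

$$f(\nu_1)f(-\nu_4)\left[\frac{5+3f(\nu_1)}{1+i(\nu_1+\nu_2)}-\frac2{2+i(\nu_1+\nu_2)}\right]. \tag{B1}$$

We sum over the 24 orderings of $\alpha,-\alpha,\alpha',-\alpha'$. Let $\ell=1/(1+\alpha^2)$ and $\ell'=1/(1+\alpha'^2)$. The eight orderings that begin with the pair $\{\alpha,-\alpha\}$ or the pair $\{\alpha',-\alpha'\}$ give $8\ell\ell'(1+3\ell+3\ell')$.

The four orderings that begin with the pair $\{\alpha,\alpha'\}$ give

$$\mathcal U(\alpha,\alpha')=\frac{\zeta q^2\,(3\zeta-4+3\zeta^2q)}{\zeta-1},\qquad \zeta=2+i(\alpha+\alpha'),\quad q=f(\alpha)f(\alpha'),$$

where we used $f(\alpha)+f(\alpha')=\zeta q$. The remaining twelve follow by changing signs. Thus

$$S_r(\omega,\omega')=\frac{4D^2}{r^5}\Big\{8\ell\ell'(1+3\ell+3\ell')+2\,\mathrm{Re}\big[\mathcal U(\alpha,\alpha')+\mathcal U(\alpha,-\alpha')\big]\Big\}. \tag{B2}$$

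At zero frequency this gives $S_r(0,0)=672D^2/r^5$, in agreement with direct integration of Eq. (12).
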